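\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Perp}{{^\perp}\!}
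\newcommand{\dslash}{/\!\!/}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{Projections from Quivers and Symbolic Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16G20; Secondary 14D20, 14E05, 14L24}
\keywords{Quiver, Moduli space, Semi-invariant Ring, Orthogonal Projection, Local Quiver, Symbolic Power, Blow-up, Divisorial Contraction}

\begin{abstract}
We describe the birational transformation of quiver moduli induced by an orthogonal projection, for every weight and every dimension vector that is stable for it. Its inverse is given by a linear series with assigned multiplicities along irreducible subvarieties. Whenever it is a morphism, it is the corresponding symbolic blow-up. Conversely, every divisorial contraction of such a moduli space is an orthogonal projection. If the target is smooth, the contraction is the usual blow-up of a reduced centre, and we classify the singularities of that centre. We show by example that symbolic powers are necessary in general, and we settle a problem of Fei.
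\end{abstract}

\maketitle

\section{Introduction}
We study what happens to a moduli space of quiver representations when an orthogonal projection removes one vertex. Let $Q$ be a finite quiver without oriented cycles, and $k$ an algebraically closed field of characteristic $0$. Let $\theta$ be a weight and $\alpha$ a $\theta$-stable dimension vector. Let $E$ be an exceptional representation of dimension $\epsilon$ with $\alpha\perp E$, that is, $\Hom_Q(M,E)=\Ext_Q(M,E)=0$ for a general $M$ of dimension $\alpha$. The category $\Perp E$ is equivalent to the category of representations of a quiver $Q_E$ with one vertex less. The vector $\alpha$ corresponds to a dimension vector $\alpha_\epsilon$ of $Q_E$, and $\theta$ restricts to a weight $\theta_\epsilon$. Building on Schofield \cite{S1}, Fei \cite{F1} obtained a birational transformation
$$\varphi_E: X=\Mod_\alpha^\theta(Q)\dashrightarrow Y=\Mod_{\alpha_\epsilon}^{\theta_\epsilon}(Q_E).$$
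Using a result of Thaddeus \cite{T}, he proved that $\varphi_E$ is the blow-up of an irreducible subvariety under three hypotheses \cite[Theorem 7.3]{F1}. The weight must be ``$E^\vee$-regular''. The only wall between $\theta$ and its projection must be the {\em shell} $\theta(\epsilon)=0$. Finally,
\begin{equation}\label{eq:smile}
\alpha\text{ and }\alpha-\epsilon\text{ are indivisible},\qquad 2\epsilon\nless\alpha,\qquad 2(\alpha-\epsilon)\nless\alpha.
\end{equation}

Our first result needs none of these. Let $C^E$ be the divisor of $\alpha$-dimensional representations outside $\Perp E$, and $L$ the polarization of $Y$. We write $I_Z^{(n)}$ for the $n$-th symbolic power of the ideal sheaf of an irreducible subvariety $Z$, and call $\Proj_Y\bigoplus_n I_Z^{(n)}$ the {\em symbolic blow-up} of $Z$.

\begin{theorem}\label{T:1}
There are irreducible subvarieties $Z_i\subsetneq Y$, at most one for each component of $C^E$, and dimension vectors $\delta_i<\alpha$ with $\theta(\delta_i)>0$, such that the ideals $J_n=\bigcap_i I_{Z_i}^{(n\theta(\delta_i))}$ have the following properties.
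\begin{enumerate}
\item[(i)] $\SI_\alpha^{n\theta}(Q)=H^0(Y,L^n\otimes J_n)$ for all sufficiently divisible $n$.
\item[(ii)] If $\varphi_E$ is a morphism, then $X=\Proj_Y\bigoplus_n J_n$.
\end{enumerate}
\end{theorem}

Part (i) describes $X$ with its polarization, however many walls are crossed; compare \cite[Theorem 8.6]{F1}. It follows from (ii) that a single shell-crossing is the symbolic blow-up of an irreducible subvariety, whether or not \eqref{eq:smile} holds (Corollary \ref{C:shell}).

The second result is a converse. By a {\em divisorial contraction} we mean a birational morphism onto a normal projective variety, with an exceptional prime divisor $D$ such that $-D$ is $\mb{Q}$-Cartier and relatively ample.

\begin{theorem}\label{T:2}
Let $\psi:X=\Mod_\alpha^\theta(Q)\to Y$ be any birational morphism onto a normal projective variety. Then $\psi_*\mc{O}_X(-nD)=I_{\psi(D)}^{(n)}$ for every exceptional prime divisor $D$ and all $n\geqslant 0$. If $\psi$ is a divisorial contraction, then it is the symbolic blow-up of $\psi(D)$, and $\psi=\varphi_E$ for some exceptional $E$ and some weight $\theta'$ with $\Mod_\alpha^{\theta'}(Q)=X$.
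\end{theorem}

It is natural to ask whether these are the usual blow-ups. Each centre comes from a wall, and we divide these walls into three types: real, isotropic and hyperbolic. The shell gives the real type.

\begin{theorem}\label{T:3}
Let $Z\subset Y$ be one of the centres $Z_i$ or $\psi(D)$ above.
\begin{enumerate}
\item[(i)] If its wall is isotropic or hyperbolic, then $I_Z^{(n)}=I_Z^n$ for all $n$.
\item[(ii)] If $Y$ is smooth, then $I_Z^{(n)}=I_Z^n$ for all $n$. If moreover $c=\codim Z\geqslant 2$, then $(Y,Z)$ is \'etale locally the product of an affine space with one of the following pairs, for some $m\geqslant 1$:
\begin{enumerate}
\item[$(\mathrm{D}_m)$] the $(m+c-1)\times m$ matrices, and those of rank less than $m$;
\item[$(\mathrm{R}_m)$] the tuples $(p_0,\dots,p_c)$ of polynomials in one variable, with $p_0$ monic of degree $m$ and the others of smaller degree, and those having a common root.
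\end{enumerate}
\end{enumerate}
\end{theorem}

So every divisorial contraction onto a smooth variety is the usual blow-up of a reduced, possibly singular, centre. In the remaining case, a real wall with singular target, this is false. For every $N$ there is a single shell-crossing which is not the blow-up of $I_Z^{(n)}$ for any $n\leqslant N$ (Example \ref{Ex:sharp}). We have no general criterion in that case.

In \cite[Problem 7.5]{F1}, Fei asks whether every blow-down of a quiver moduli space onto a smooth variety, with irreducible centre, is an orthogonal projection whose centre is described as in his theorem. For an irreducible exceptional divisor, Theorem \ref{T:2} says that it is an orthogonal projection. The description of the centre can fail, because isotropic and hyperbolic walls do occur. So the answer to the problem as posed is negative (Example \ref{Ex:hypc}).

Our main tool is the local quiver of Adriaenssens and Le Bruyn \cite{AL}. Fei suggests it after \cite[Theorem 7.3]{F1}, and Bellamy, Craw and Schedler \cite{BCS} use local quivers for the wall-crossing of Nakajima's varieties. The semi-invariants of $Q$ and $Q_E$ are compared away from $C^E$ in \cite[Section 8]{F2}; Theorem \ref{T:1} determines which of them extend across $C^E$. Walls can be located by the algorithm of \cite{FPW}, and the geometry of some Fano fourfolds is worked out in \cite{BR}. Our three types recall the classification of divisorial walls for sheaves on K3 surfaces \cite{BM}. The local quivers behind $(\mathrm{D}_m)$ and $(\mathrm{R}_m)$ appear in Bocklandt's reduction steps \cite{Bo}, and the numerical arguments of Section \ref{S:types} are in the spirit of Crawley-Boevey \cite{CB}.

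The paper is organized as follows. In Section \ref{S:basics}, we recall moduli spaces and local quivers. In Section \ref{S:critical}, we show that a contracted divisor is generically cut out by a single arrow of the local quiver (Proposition \ref{P:generic}). Everything else rests on this. Sections \ref{S:types} and \ref{S:smooth} treat the special points of the centre and give the two parts of Theorem \ref{T:3}. We prove Theorem \ref{T:1} in Section \ref{S:OP} and Theorem \ref{T:2} in Section \ref{S:DC}.

We end with some remarks on notation. Weights are rational linear forms on dimension vectors which vanish on $\alpha$, and we write $\theta(M)$ for $\theta(\dim M)$. In expressions such as $n\theta$, the integer $n$ is sufficiently divisible unless we say otherwise. We abbreviate $R=\Rep_\alpha(Q)$, $\SI^\theta=\SI_\alpha^\theta(Q)$ and $\Mod^\theta=\Mod_\alpha^\theta(Q)$. The $\theta$-semi-stable locus is $R^\theta$, and $q$ is the quotient map. A subscript $\theta$ on a ring of functions denotes its semi-invariants of weight $\theta$. ``Dually'' refers to passing to the opposite quiver.

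\section{Basics on Moduli and Local Quivers}\label{S:basics}
By King \cite{Ki}, $M\in R$ is $\theta$-semi-stable (resp.\ stable) if and only if $\theta(M')\leqslant 0$ (resp.\ $<0$) for all non-zero proper subrepresentations $M'$. Our signs are such that the determinant of an arrow has weight $1$ at its tail and $-1$ at its head. If a semi-invariant of weight $\lambda$ does not vanish at $M$, then $\lambda$ is non-positive on the subrepresentations of $M$ and zero on its direct summands. Hence if $\alpha$ is $\theta$-stable and $\SI^\lambda\neq 0$, then $\alpha$ is $(\theta+t\lambda)$-stable for all $t\geqslant 0$.

Suppose that $\alpha$ is $\theta$-stable. Then $\Mod^\theta=\Proj\bigoplus_n\SI^{n\theta}$ is normal and projective of dimension $1-\ip{\alpha,\alpha}$. The sections of the $n$-th power of its polarization are $\SI^{n\theta}=k[R^\theta]_{n\theta}$. Its function field is $K=k(R)^{\GL_\alpha}$, and all our identifications of moduli spaces are the identity on $K$. A $\GL_\alpha$-invariant prime divisor $B\subset R$ is the zero set of an irreducible semi-invariant. We write $v_B$ for the restriction of $\ord_B$ to $K$. Every prime divisor $D$ of $\Mod^\theta$ is dominated by some $B\cap R^\theta$, as one sees by pulling back a local equation. Then $v_B$ is a positive integer multiple of $\ord_D$.

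For any quiver, the representations of dimension $\alpha$ with a subrepresentation of dimension $\gamma$ form a closed irreducible cone $\Rep_{\gamma\hookrightarrow\alpha}=\Rep_{\alpha\twoheadrightarrow\alpha-\gamma}$. For $Q$, its codimension is $\ext(\gamma,\alpha-\gamma)$; see \cite{S2} and \cite[Lemma 5.5]{F1}.

Let $y\in\Mod^\chi$ be represented by $M=\bigoplus_i S_i^{\oplus d_i}$, where the $S_i$ are $\chi$-stable and pairwise non-isomorphic. The {\em local quiver} $\Gamma$ has vertices $i$, and its arrows $b:i\to j$ index a basis of $\Ext_Q(S_i,S_j)$. Represent this basis by elements $\xi_b\in\bigoplus_{a\in Q_1}\Hom(S_i(ta),S_j(ha))$. For a representation $x$ of $\Gamma$, let $\Phi(x)$ be $\bigoplus_i x(i)\otimes S_i$ with $\sum_b x_b\otimes\xi_b$ added to its structure maps. This is an exact functor. On dimension vectors it induces $e\mapsto[e]=\sum_i e_i\dim S_i$, which preserves the Euler forms. We write $s_i$ both for the nilpotent simple representation at $i$ and for its dimension vector. Put $V=\Rep_d(\Gamma)$.

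\begin{lemma}\label{L:slice}
There is a neighborhood $V^\circ$ of $0$ in $V$, defined by the non-vanishing of an invariant, with the following properties.
\begin{enumerate}
\item[(i)] $\Phi$ induces an \'etale map $V^\circ\dslash\GL_d\to\Mod^\chi$ sending $0$ to $y$. The base change of $R^\chi$ along this map is $\GL_\alpha\times_{\GL_d}V^\circ$.
\item[(ii)] For $x\in V^\circ$, $\Phi$ sends the composition factors of $x$ to the $\chi$-stable factors of $\Phi(x)$, and non-isomorphic factors to non-isomorphic ones.
\item[(iii)] $\Hom_\Gamma(s_i,x)=\Hom_Q(S_i,\Phi(x))$ for nilpotent $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Luna's theorem \cite{Lu} for the linear slice $\Phi(V)$, as in \cite{AL}. By (i), $\Phi$ preserves closed orbits and stabilizers. Applying this to the semi-simplification of $x$ gives (ii). The functor $\Phi$ is bijective on $\Hom$ and $\Ext$ between the $s_i$, and both categories are hereditary. So (iii) follows by induction on the length.
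\end{proof}

By Le Bruyn and Procesi \cite{LP}, the invariants of any quiver are generated by the traces of oriented cycles. Call a dimension vector $e$ of $\Gamma$ {\em simple} if it is that of a simple representation. Then $\supp e$ is strongly connected. Moreover, either $e=s_i$ for a vertex $i$ without loops, or
\begin{equation}\label{eq:simple}
\ip{e,s_j}=e_j-\sum_{i\to j}e_i\leqslant 0\quad\text{and}\quad\ip{s_j,e}=e_j-\sum_{j\to i}e_i\leqslant 0\quad\text{for all }j,
\end{equation}
where the sums run over arrows. If $\alpha$ is $\chi$-stable, then $d$ is simple by Lemma \ref{L:slice}.

Call a vertex $i$ {\em thin} if $d_i=1$. A path or oriented cycle is {\em simple} if it repeats no vertex, except that a cycle closes up. A {\em segment} is either a simple path or cycle of positive length whose ends are thin and whose other vertices are not, or a simple cycle without thin vertices. We identify a segment with its trace, a function on $V$. The trace of a simple cycle is a product of segments, and so is a simple path between thin vertices.

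\begin{lemma}\label{L:segment}
Segments are irreducible polynomials.
\end{lemma}

\begin{proof}
A segment is linear in each of its arrows, so a factorization would divide the arrows into two sets. Some consecutive arrows $b,b'$, meeting at a non-thin vertex $j$, would lie in different sets. Fix general values of the other arrows. The resulting bilinear form $\tr(x_{b'}x_bC)$ would have rank one. But its rank is $d_j\rank C\geqslant 2$.
\end{proof}

\begin{lemma}\label{L:degone}
Let $\lambda$ be an integral weight of $(\Gamma,d)$. Suppose that
\begin{enumerate}
\item[(a)] $\lambda$ is supported on thin vertices, or
\item[(b)] there is a thin vertex $u$ such that $\lambda\geqslant 0$ away from $u$, or $\lambda\leqslant 0$ away from $u$.
\end{enumerate}
Then $\bigoplus_{n\geqslant 0}k[V]_{n\lambda}$ is generated in degree one over $k[V]^{\GL_d}$.
\end{lemma}

\begin{proof}
Let $s\in k[V]_{n\lambda}$. In case (a), add a thin vertex $\infty$, with $n\lambda(j)$ arrows $\infty\to j$ if $\lambda(j)>0$ and $-n\lambda(j)$ arrows $j\to\infty$ if $\lambda(j)<0$. The product of $s$ and the new arrows is an invariant, linear in each new arrow. By \cite{LP}, $s$ is a combination, with invariant coefficients, of products of paths from the positive to the negative vertices. In each product, $j$ is an end of $n|\lambda(j)|$ paths. Splitting $j$ into $|\lambda(j)|$ copies, we may view these paths as the edges of an $n$-regular bipartite graph. By K\"onig's theorem this graph is a union of $n$ perfect matchings, and each matching has weight $\lambda$.

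In case (b), we may assume by duality that $\lambda(j)\geqslant 0$ for $j\neq u$. For each such $j$, add $n\lambda(j)$ blocks of $d_j$ arrows $u\to j$. Let $\Delta$ be the product of the determinants of the blocks. Then $s\Delta$ is an invariant, linear in each new arrow $z$. So it is a combination, with invariant coefficients, of products $\prod_z p_zz$, where $p_z$ is a path in $\Gamma$ ending at $u$. Antisymmetrize in each block and cancel $\Delta$. This expresses $s$ through products of determinants $\det(x(j)\to x(u)^{\oplus d_j})$, with $n\lambda(j)$ factors for each $j$. Such a product splits into $n$ factors of weight $\lambda$.
\end{proof}

\section{Critical Divisors}\label{S:critical}
Let $B\subset R$ be an invariant prime divisor, with equation $h$ of weight $\sigma$.

\begin{definition}
$B$ is {\em $\chi$-critical} if $\alpha$ is $\chi$-stable, $B$ meets $R^\chi$, and $k[R][h^{-1}]_{n\chi}=\SI^{n\chi}$ for all sufficiently divisible $n$. Its {\em centre} is the closed irreducible subvariety $Z=q(B\cap R^\chi)$ of $Y=\Mod^\chi$.
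\end{definition}

The last condition is automatic if $\codim Z\geqslant 2$, because $Y$ is normal. Note that $Z$ is the centre of the valuation $v_B$. In this section and the next two, $B$ is $\chi$-critical.

Every $\chi$-polystable $M\in B$ has a stable summand on which $\sigma\neq 0$. Otherwise $M$ would be $(\chi+t\sigma)$-semi-stable for small $t>0$, whereas all semi-invariants of weight $n(\chi+t\sigma)$ are divisible by $h$. In particular, $B$ contains no $\chi$-stable point, $Z\neq Y$, and the local quiver at any $y\in Z$ has at least two vertices.

Fix $y\in Z$. An irreducible factor of $h\circ\Phi$ which does not vanish at $0$ is invariant, and we make it a unit by shrinking $V^\circ$. We call the zero sets of the other factors the {\em branches} at $y$. By Lemma \ref{L:slice}(i), these factors are distinct, and the $\GL_\alpha$-translates of $\Phi(B'\cap V^\circ)$ are dense in $B$ for every branch $B'$. Let $\tilde h$ be the product of the equations of the branches. Its weight is $\tilde\sigma:e\mapsto\sigma([e])$.

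For $n\geqslant 0$, let $\mathfrak a_n\subset\mc{O}_Y$ be the ideal defined by $v_B\geqslant n$. Then $\mathfrak a_1=I_Z$, and $\mathfrak a_n$ is $I_Z$-primary for $n\geqslant 1$. Since taking invariants commutes with flat base change, the pull-back of $\mathfrak a_n$ to $V^\circ\dslash\GL_d$ is generated by $\tilde h^nk[V]_{-n\tilde\sigma}$. Therefore
\begin{equation}\label{eq:powers}
\text{if $\tilde\sigma$ satisfies (a) or (b) of Lemma \ref{L:degone}, then $\mathfrak a_n=I_Z^n$ near $y$ for all $n$.}
\end{equation}

\begin{proposition}\label{P:generic}
A general $M\in B$ has a unique $\chi$-stable subrepresentation and a unique $\chi$-stable quotient. Their dimension vectors $\gamma$ and $\delta$ satisfy
\begin{equation}\label{eq:numerics}
\ip{\gamma,\delta}=\ip{\gamma,\alpha-\gamma}=\ip{\alpha-\delta,\delta}=-1,\qquad\sigma(\gamma)=1,\qquad\sigma(\delta)=-1.
\end{equation}
At a general $y\in Z$, the function $\tilde h$ is a single arrow $u\to v$ between distinct thin vertices, with $[s_u]=\gamma$ and $[s_v]=\delta$.
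\end{proposition}

\begin{proof}
On a dense open subset of $Z$, the dimensions and multiplicities of the stable summands are constant. Take $y$ there, and shrink $V^\circ$ so that its image meets $Z$ only in this subset. Let $B'$ be a branch, with equation $h'$. The semi-simplification of any $x\in B'\cap V^\circ$ has a stabilizer of dimension $\dim\GL_d$, so it is fixed by $\GL_d$. Its loops are therefore scalars and its other arrows are zero.

It follows that $h'$ divides the trace of every simple cycle of length at least $2$. Such cycles exist because $\Gamma$ is strongly connected. By Lemma \ref{L:segment}, $h'$ is a segment $p$ contained in all of them. There is no loop $\ell$ at a non-thin vertex $j$. Otherwise $h'$ would divide the non-zero polynomial $d_j\tr(x_\ell^2)-\tr(x_\ell)^2$, which involves different variables.

Every arrow other than a loop lies on a simple cycle of length at least $2$. So the only arrows at a non-thin vertex of $p$ are the two which belong to $p$. By \eqref{eq:simple}, the dimension at such a vertex is at most the dimension at its predecessor. Hence if $p$ has a non-thin vertex, it is a cycle without thin vertices and $\Gamma=p$. This is impossible, since the simple representations of an oriented cycle have dimension at most one at each vertex. Thus $p$ is an arrow $a:u\to v$ between distinct thin vertices. Apart from loops, it is the only arrow leaving $u$ and the only arrow entering $v$. Put $\gamma=[s_u]$ and $\delta=[s_v]$. The first three equalities in \eqref{eq:numerics} follow.

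For $x\in B'\cap V^\circ$, let $x_{(i)}$ be the one-dimensional representation at $i$ on which the loops act as they do on $x$. Removing $a$ and the loops destroys all oriented cycles, so the $x_{(i)}$ are the composition factors of $x$. The factor $x_{(u)}$ occurs once. Now choose $x$ with $a$ and the loops equal to zero, and the other arrows general. It is nilpotent, so it lies in $V^\circ$. For $i\neq u$, the map $x(i)\to\bigoplus_{i\to j}x(j)$ is injective. This follows from strong connectivity if $i$ is thin, and from \eqref{eq:simple} otherwise. By Lemma \ref{L:slice}(iii),
$$\Hom_Q(\Phi(x_{(i)}),\Phi(x))=0\qquad\text{for }i\neq u.$$
By semicontinuity the same holds for general $x\in B'$. So $\Phi(x_{(u)})$ is the only stable subrepresentation of $\Phi(x)$. Dually, $\Phi(x_{(v)})$ is the only stable quotient. This proves the first assertion, and shows that $\gamma$ and $\delta$ do not depend on the branch.

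Suppose that $\gamma=\delta$. Then $\ip{s_v,s_j}=\ip{s_u,s_j}=0$ for $j\neq u,v$, so no arrow leaves $\{u,v\}$. Hence $\alpha=2\gamma$ and $\sigma$ vanishes on both stable summands, which we have excluded. So $\gamma\neq\delta$. If $a':u'\to v'$ is any branch, then $[s_{v'}]=\delta$. Thus $v'\neq u$ and $\ip{s_u,s_{v'}}=-1$, which forces $v'=v$ and $a'=a$. So $\tilde h=x_a$, and its weight gives the last two equalities.
\end{proof}

\begin{corollary}\label{C:symbolic}
$\mathfrak a_n=I_Z^{(n)}$ for all $n\geqslant 0$.
\end{corollary}

\begin{proof}
For $n\geqslant 1$ both ideals are $I_Z$-primary. They agree at a general point of $Z$ by Proposition \ref{P:generic} and \eqref{eq:powers}.
\end{proof}

\section{Three Types of Walls}\label{S:types}

\begin{definition}
The {\em wall} $(B,\chi)$ is {\em real}, {\em isotropic} or {\em hyperbolic} according as $\max\{\ip{\gamma,\gamma},\ip{\delta,\delta}\}$ is $1$, $0$ or negative.
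\end{definition}

By duality we may assume that the maximum is attained at $\delta$. For a real wall, $\delta$ is then a real Schur root with $\ip{\alpha,\delta}=0=\chi(\delta)$ and $B=\Rep_{\alpha\twoheadrightarrow\delta}$. This is the kind of wall considered in \cite[Section 7]{F1}. From now on $y$ is an arbitrary point of $Z$.

\begin{lemma}\label{L:branch}
Every branch at $y$ has the form $B'=\Rep_{e\hookrightarrow d}=\Rep_{d\twoheadrightarrow f}$, where $e$ and $f$ are simple, $[e]=\gamma$, $[f]=\delta$ and $e+f\leqslant d$.
\end{lemma}

\begin{proof}
A general $x\in B'$ is not simple, because $B$ has no stable point. Let $e$ and $f$ be the dimensions of a simple subrepresentation and a simple quotient. Then $[e]=\gamma$ and $[f]=\delta$, by Lemma \ref{L:slice}(ii) and Proposition \ref{P:generic}. Since $\gamma\neq\delta$, these are different composition factors, so $e+f\leqslant d$. The divisor $B'$ lies in the proper irreducible closed sets $\Rep_{e\hookrightarrow d}$ and $\Rep_{d\twoheadrightarrow f}$, so it equals both.
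\end{proof}

\begin{theorem}\label{T:types}
For an isotropic or hyperbolic wall, $I_Z^{(n)}=I_Z^n$ for all $n$.
\end{theorem}

\begin{proof}
We verify the hypothesis of \eqref{eq:powers}. Let $B'$ be a branch with equation $h'$, and let $e,f$ be as in Lemma \ref{L:branch}.

{\em The isotropic case.} As $\ip{f,f}=0$, the inequalities \eqref{eq:simple} for $f$ are equalities on $\supp f$. So $f$ does not decrease along the arrows of its support, and is constant there. Hence the full subquiver on $\supp f$ is an oriented cycle $C:v_1\to\dots\to v_l\to v_1$, possibly a loop, and $f=1$ on $C$. By \eqref{eq:numerics} we have $\ip{d,f}=-1$. So exactly one arrow enters $C$ from outside, say $u\to v_1$, and $u$ is thin. Since $u$ is the only vertex with $\ip{[s_u],\delta}\neq 0$, it is the same for all branches.

Let $m$ be the minimum of $d$ on $C$, and $v_t$ the first vertex at which it is attained. Consider the uniserial representation which starts at $u$, enters $C$, winds around it, and stops on its $m$-th visit to $v_t$. Add copies of the $s_j$ to obtain $x\in V$. Every $s_j$ with $j\neq u,v_t$ is a direct summand of $x$, and $s_{v_t}$ is a subrepresentation. The space $x(v_t)$ lies in the subrepresentation generated by $x(u)$. So $x$ has no quotient of dimension $f$, that is, $h'(x)\neq 0$. Therefore the weight of $h'$ is non-positive away from $u$. The same then holds for $\tilde\sigma$, and condition (b) is satisfied.

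{\em The hyperbolic case.} Both $e$ and $f$ satisfy \eqref{eq:simple}, and $\ip{e,d-e}=\ip{e,f}=-1$. So there is a unique $v\in\supp(d-e)$ with $\ip{e,s_v}\neq 0$, and $(d-e)_v=f_v=1$. Dually, there is a unique $u\in\supp(d-f)$ with $\ip{s_u,f}\neq 0$, and $(d-f)_u=e_u=1$. We claim that $e_v=f_u=0$.

Suppose not; by duality, say $e_v>0$. Then $\ip{e,s_j}=0$ for all $j\notin\supp e$. So no arrow leaves $\supp e$, and $e$ is sincere. Hence $d-f$ is sincere, and $\ip{s_j,f}=0$ for all $j\neq u$. As $\ip{f,f}<0$, we get $f_u>0$. The dual argument now shows that $f$ is sincere and that
$$e_j=\sum_{i\to j}e_i\qquad\text{for all }j\neq v.$$
On an oriented cycle avoiding $v$, the vector $e$ would be constant and no other arrow could enter the cycle. This contradicts strong connectivity, so $\Gamma\setminus v$ has no oriented cycles. We have $f_v\leqslant e_v$ and $f_j\leqslant\sum_{i\to j}f_i$ for all $j$. Induction along $\Gamma\setminus v$ gives $f\leqslant e$. Dually $e\leqslant f$. This contradicts $\gamma\neq\delta$, and the claim follows.

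So $u$ and $v$ are thin, $e_u=1$ and $e_v=0$. Every path from $u$ to $v$ therefore vanishes on $B'=\Rep_{e\hookrightarrow d}$. Choose a simple one. By Lemma \ref{L:segment}, $h'$ is one of its segments, so its weight is supported on thin vertices. Thus $\tilde\sigma$ satisfies condition (a).
\end{proof}

Walls are easy to construct. Suppose that $\gamma$ and $\delta$ are $\chi$-stable, with $\ip{\gamma,\delta}=-1$ and $\ip{\delta,\gamma}=-c\leqslant-2$. The local quiver at a sum of stable representations of these dimensions is thin and strongly connected, so $\alpha=\gamma+\delta$ is $\chi$-stable. The set $B=\Rep_{\gamma\hookrightarrow\alpha}$ is a divisor, and its image has codimension $c$. So $B$ is $\chi$-critical.

\begin{example}\label{Ex:walls}
Let $Q$ have $p$ arrows $1\to 2$, three arrows $3\to 4$, one arrow $3\to 2$, and $c\geqslant 2$ arrows $1\to 4$. Let $\chi=(1,-1,N,-N)$ and $\delta=(1,1,0,0)$. For $p=3$, $N=2$ and $\alpha=(1,1,1,1)$, we get a hyperbolic wall. For $p=2$, $N>m$ and $\alpha=(m,m,1,1)$, we get an isotropic wall, since $\gamma=\alpha-\delta$ is stable by induction on $m$.
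\end{example}

\section{Smooth Quotients}\label{S:smooth}
Call a weight {\em generic} if the only dimension vectors $\beta\leqslant\alpha$ on which it vanishes are proportional to $\alpha$. We first improve the weight $\chi$.

\begin{lemma}\label{L:genericweight}
Suppose that $Y$ is $\mb{Q}$-factorial and $\codim Z\geqslant 2$. Then $\chi$ can be changed, keeping $Y$ and $Z$ fixed and $B$ critical, so that $R^\chi\setminus B\subset R^\theta$ for a generic weight $\theta$ such that $\alpha$ is $\theta$-stable and $\Mod^\theta=Y$.
\end{lemma}

\begin{proof}
For each prime divisor $P$ of $Y$, choose an invariant prime divisor $B_P$ dominating it, and write $v_{B_P}=c_P\ord_P$. Over the stable locus $q$ is a principal bundle, so every invariant prime divisor containing a stable point is chosen. Hence only finitely many are not chosen, and $B$ is one of them. Let $\pi$ be the product of their equations, and $\rho$ its weight.

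For a basis of the space of weights, choose non-zero rational semi-invariants, after passing to multiples. Extend the choice multiplicatively to $r_{n\lambda}$ of weight $n\lambda$. Then
$$\Delta(\lambda)=\sum_P\frac{\ord_{B_P}(r_{n\lambda})}{nc_P}\,P$$
is linear in $\lambda$, and $k[R][\pi^{-1}]_{n\lambda}=r_{n\lambda}H^0(Y,n\Delta(\lambda))$. The divisor $\Delta(\chi)$ represents the polarization. Since $Y$ is $\mb{Q}$-factorial, there is a generic $\lambda$ near $\chi$ for which $\Delta(\lambda)$ is ample and $\alpha$ is stable. The section ring of $\Delta(\lambda)$ is finitely generated. So for $\theta=\lambda+T\rho$ with $T\gg 0$, we have
$$\SI^{n\theta}=k[R][\pi^{-1}]_{n\theta}\cong H^0(Y,n\Delta(\lambda)).$$
Thus $\Mod^\theta=Y$, $\alpha$ is $\theta$-stable, and $\theta$ is generic.

Let $b\geqslant 0$ be the minimum of $\ord_B(s)/n$ over all non-zero $s\in\SI^{n\theta}$. It exists by finite generation. Put $\chi'=\theta-b\sigma$. Then $k[R][h^{-1}]_{n\chi'}=h^{-nb}\SI^{n\theta}=\SI^{n\chi'}$. So $\Mod^{\chi'}=Y$, the divisor $B$ meets $R^{\chi'}$, and $R^{\chi'}\setminus B\subset R^\theta$.

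It remains to see that $\alpha$ is $\chi'$-stable. If not, a general $M$ has a subrepresentation $M'$ with $\chi'(M')=0$ and $\theta(M')<0$, and hence $\sigma(M')\neq 0$. Then $M'\oplus M/M'$ lies in $B$, so $B$ dominates $\Mod^{\chi'}$. This is absurd, since the centre of $v_B$ is $Z$.
\end{proof}

In particular, if $\alpha$ is indivisible, then such a $Y$ is automatically smooth.

\begin{theorem}\label{T:smooth}
Suppose that $Y$ is smooth. Then $I_Z^{(n)}=I_Z^n$ for all $n$. If $c=\codim Z\geqslant 2$, then $(Y,Z)$ is \'etale locally the product of an affine space with some $(\mathrm{D}_m)$ or $(\mathrm{R}_m)$.

If moreover $\alpha$ is indivisible and $\chi$ is as in Lemma \ref{L:genericweight}, then $\alpha=\gamma+\delta$ and $c=-\ip{\delta,\gamma}$. A real wall gives the models $(\mathrm{D}_m)$, an isotropic wall gives the models $(\mathrm{R}_m)$, and for a hyperbolic wall $Z\cong\Mod_\gamma^\chi(Q)\times\Mod_\delta^\chi(Q)$ is smooth.
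\end{theorem}

\begin{proof}
There is nothing to prove if $Z$ is a divisor. So let $c\geqslant 2$, and let $\chi,\theta$ be as in Lemma \ref{L:genericweight}. At a smooth point of $Z$ the powers agree and the model is $(\mathrm{D}_1)$.

Assume first that $\alpha$ is indivisible. Then all points of $R^\chi\setminus B$ are $\theta$-stable. Since the branches are cones, we can scale any $x\in V$ into $V^\circ$, and we obtain
\begin{equation}\label{eq:indec}
\tilde h(x)\neq 0\quad\Longrightarrow\quad x\text{ is indecomposable}.
\end{equation}
At a general $y\in Z$, apply this to the representation whose only non-zero arrow is $\tilde h$. We get $\alpha=\gamma+\delta$. Now let $y\in Z$ be arbitrary.

{\em The real case.} In Lemma \ref{L:branch} we have $f=s_v$, where $S_v$ is the unique stable representation of dimension $\delta$. So there is one branch. As $\ip{d,s_v}=0$, its equation is the determinant of $\bigoplus_{j\to v}x(j)\to x(v)$. Let this map be the identity and all other arrows zero. The resulting representation has $\sum_{j\neq v}d_j$ summands. By \eqref{eq:indec}, there is only one other vertex $u$, and it is thin. So \eqref{eq:powers} applies. There are $m=d_v$ arrows $u\to v$ and $w=m-\ip{\delta,\alpha}$ arrows $v\to u$. The invariant ring is freely generated by the loops at $u$ and the $w\times m$ matrix of $2$-cycles. The image of the branch is the locus where this matrix has rank less than $m$. This is $(\mathrm{D}_m)$, with $c=w-m+1=-\ip{\delta,\gamma}$.

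{\em The isotropic case.} The cycles $C$ of different branches are disjoint. Otherwise an arrow of one would enter another from outside, so its tail would be $u$, which lies on none of them. Glue the uniserial representations from the proof of Theorem \ref{T:types} along $x(u)$, and add copies of the $s_j$ to reach dimension $d$. The result lies on no branch. By \eqref{eq:indec}, no $s_j$ has been added. So each $C$ is a loop, and the vertices other than $u$ are the vertices of these loops.

Each such vertex $v$ thus carries a loop $A$, one arrow $b:u\to v$, and $w=-\ip{\delta,\alpha}=-\ip{\delta,\gamma}$ arrows $b_1,\dots,b_w:v\to u$. By the Cayley--Hamilton theorem, the invariant ring is generated by the loops at $u$ and, for each $v$, the coefficients of
$$p_0(z)=\det(z-A),\qquad p_i(z)=p_0(z)\,b_i(z-A)^{-1}b\quad(1\leqslant i\leqslant w).$$
Companion matrices show that these generators are independent. The branch is the locus where $b$ is not a cyclic vector for $A$. Its image is the locus where the fractions $p_i/p_0$ have a common denominator of smaller degree, that is, where $p_0,\dots,p_w$ have a common root. If there are several vertices $v$, translate $z$ by a different constant for each, multiply the $p_0$, and add the fractions $p_i/p_0$. This map is \'etale where the factors $p_0$ are pairwise coprime, and it preserves the condition of having a common root. So we get $(\mathrm{R}_m)$ with $m=\sum_vd_v$ and $c=w$. The powers agree by Theorem \ref{T:types}.

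{\em The hyperbolic case.} The equations of the branches are paths between thin vertices. They do not vanish when every arrow is the elementary matrix $E_{11}$. By \eqref{eq:indec}, all vertices are thin. Since $\alpha=\gamma+\delta$, each branch gives a partition of the vertices into strongly connected sets $S=\supp e$ and $T=\supp f$. Its equation is the only arrow from $S$ to $T$.

Suppose that $(S',T')$ is a second branch, with arrow $a'$. As $[f]=[f']$, neither of $T,T'$ contains the other. So $S\cap T'$ and $T\cap S'$ are non-empty. If $S\cap S'\neq\emptyset$, then strong connectivity of $S$ puts $a'$ inside $S$. Likewise, if $T\cap T'\neq\emptyset$, then $a'$ lies inside $T$. So one of these intersections is empty; by duality, say $T\cap T'=\emptyset$. Since $\ip{f,f'}=\ip{\delta,\delta}<0$, there is an arrow from $T\subset S'$ to $T'$, and it must be $a'$. Thus $a'$ is not inside $S$, and $S\cap S'=\emptyset$. Then $S=T'$, contradicting $\gamma\neq\delta$.

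So $\tilde h$ is a single arrow, and by \eqref{eq:indec} $\Gamma$ has two vertices. The invariant ring is freely generated by the loops and by $-\ip{\delta,\gamma}$ cycles of length two, and these cycles cut out $Z$. So $Z$ is smooth. The direct sum map $\Mod_\gamma^\chi(Q)\times\Mod_\delta^\chi(Q)\to Z$ is bijective, hence an isomorphism.

Now let $\alpha=l\alpha_0$, with $\alpha_0$ indivisible and $l\geqslant 2$. The vector $\alpha_0$ is $\theta$-semi-stable. Otherwise $\ext(\beta,\alpha_0-\beta)=0$ for some $\beta$ with $\theta(\beta)>0$, and every point of $R$ would have a subrepresentation of dimension $l\beta$. By genericity there is a $\theta$-stable $S$ of dimension $\alpha_0$. The local quiver of $\Mod^\theta$ at $S^{\oplus l}$ has one vertex, with $1-\ip{\alpha_0,\alpha_0}$ loops. There are at least two loops, because $l$ is a simple dimension. The quotient of $g\geqslant 2$ matrices of size $l\geqslant 2$ is smooth at the origin only if $g=l=2$; see \cite{Bo}. So $l=2$, $\ip{\alpha_0,\alpha_0}=-1$ and $\dim Y=5$.

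An isotropic wall is impossible, since it has $\ip{\alpha,\delta}=-1$. So is a hyperbolic wall, since it has $\dim Z\geqslant 2-\ip{\gamma,\gamma}-\ip{\delta,\delta}\geqslant 4$. Consider the representation used in the real case. If it is indecomposable, the earlier argument applies. Otherwise it has two summands, of dimensions $s_{u_i}+m_is_v$ for $i=1,2$, and both map to $\alpha_0$. Here $m_i$ is the number of arrows $u_i\to v$, and we may assume $m_1\geqslant 1$. There are $w_i=m_i+r$ arrows $v\to u_i$, where $r=-\ip{\delta,\alpha_0}\geqslant 0$.

If $r=0$, then the determinant of the composite $\bigoplus_{j\to v}x(j)\to\bigoplus_{v\to j}x(j)$ is an invariant whose zero set is $Z$. This contradicts $c\geqslant 2$, so $r\geqslant 1$. From $\ip{\alpha_0,\delta}=0$ we get
$$-1=\ip{s_{u_i},s_{u_j}}-m_iw_j\qquad(i,j=1,2).$$
Hence $m_1=r=1$, $w_1=2$, and $u_1$ has no loop. If $u_1\neq u_2$, it follows that $m_2=0$ and that there is no arrow $u_1\to u_2$. Then $d$ is thin and $\tilde h$ is the arrow $u_1\to v$. The only simple cycles avoiding this arrow are loops, so $Z$ is smooth at $y$. If $u_1=u_2$, then $V\dslash\GL_d$ is the quotient of pairs of $2\times 2$ matrices, and $Z$ consists of the pairs $(\operatorname{diag}(t_1,0),\operatorname{diag}(t_2,0))$. The two traces are coordinates on it, so $Z$ is again smooth at $y$.
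\end{proof}

\begin{example}\label{Ex:wallsc}(Example \ref{Ex:walls} continued)
In both cases a polystable representation has one stable summand of dimension $(l,l,1,1)$ for some $l$, and all others have dimension $\delta$. So the local quivers along $Z$ are those met in the proof above, and $Y$ is smooth. In the hyperbolic case $Z\cong\mb{P}^2\times\mb{P}^2$. In the isotropic case $(\mathrm{R}_1),\dots,(\mathrm{R}_m)$ all occur. For $m\geqslant 2$ the centre has points with two branches, so it is not normal.
\end{example}

\section{The Orthogonal Projection}\label{S:OP}
We return to the setting of Theorem \ref{T:1}. The divisor $C^E$ is defined by Schofield's semi-invariant $c^E$, of weight $\sigma_E=-\ip{-,\epsilon}$. Write $c^E=\prod_ih_i^{m_i}$, where $h_i$ is irreducible of weight $\sigma_i$ with zero set $B_i$. By \cite[Theorem 3.2]{S1}, $R\setminus C^E\cong\GL_\alpha\times_{\GL_{\alpha_\epsilon}}\Rep_{\alpha_\epsilon}(Q_E)$. Hence
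$$A_n:=H^0(Y,L^n)=k[R][(c^E)^{-1}]_{n\theta},$$
and $\varphi_E$ is the birational map determined by the inclusions $\SI^{n\theta}\subset A_n$.

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $a_i$ be the maximum of $-\ord_{B_i}(s)/n$ over all non-zero $s\in A_n$. By finite generation it exists and is attained for every sufficiently divisible $n$. If $a_i\leqslant 0$, then all elements of $A_n$ are regular along $B_i$. If $a_i>0$, put
$$\chi_i=\theta+a_i\sigma_i+T\sum_{j\neq i}\sigma_j,\qquad T\gg 0.$$
Then $\alpha$ is $\chi_i$-stable. Multiplication by $h_i^{na_i}\prod_{j\neq i}h_j^{nT}$ identifies $A_n$ with $k[R][(c^E)^{-1}]_{n\chi_i}$. This space consists of polynomials, not all divisible by $h_i$. So $\Mod^{\chi_i}=Y$ and $B_i$ is $\chi_i$-critical. Let $Z_i$ be its centre, and $\delta_i$ the vector given by Proposition \ref{P:generic}. We have
$$0=\chi_i(\delta_i)=\theta(\delta_i)-a_i+T\sum_{j\neq i}\sigma_j(\delta_i).$$
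There are only finitely many dimension vectors below $\alpha$. So for $T$ large the last sum vanishes, and $a_i=\theta(\delta_i)$.

Choose $t\in A_n$ with $\ord_{B_i}(t)=-na_i$. It generates $L^n$ at the generic point of $Z_i$. An element $s\in A_n$ is regular along $B_i$ if and only if $v_{B_i}(s/t)\geqslant na_i$. By Corollary \ref{C:symbolic}, this means that $s$ is a section of $L^n\otimes I_{Z_i}^{(na_i)}$. This proves (i), with $J_n$ the intersection over all $i$ such that $a_i>0$.

Suppose now that $\varphi_E$ is a morphism. Let $J_n'\supset J_n$ be the intersection over only those $i$ for which $a_i>0$ and $B_i$ meets $R^\theta$. Fix a sufficiently divisible $n$. The space $\SI^{n\theta}$ generates the $n$-th power of the polarization of $X$, and $A_n$ generates $\varphi_E^*L^n$. So the former bundle is $\varphi_E^*L^n(-F)$, for an effective Cartier divisor $F$ with $-F$ relatively ample. Hence $X=\Proj_Y\bigoplus_l\varphi_{E*}\mc{O}(-lF)$. Comparing local generators, we find for every invariant prime divisor $B$ that
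\begin{equation}\label{eq:vF}
v_B(F)=\min\ord_B(\SI^{n\theta})-\min\ord_B(A_n).
\end{equation}
In particular $v_{B_i}(F)\geqslant na_i$, so $\varphi_{E*}\mc{O}(-lF)\subset J_{ln}$.

Conversely, let $D$ be a component of $F$, and let $B\cap R^\theta$ dominate it. The left side of \eqref{eq:vF} is positive and the first minimum is zero. So $B=B_i$ for some $i$ with $a_i>0$, and $v_B(F)=na_i$. Since $v_B$ is a multiple of $\ord_D$, a section of $J_{ln}'$ vanishes along $D$ to order at least $\ord_D(lF)$. Therefore
\begin{equation}\label{eq:JJ}
\varphi_{E*}\mc{O}(-lF)=J_{ln}=J_{ln}',
\end{equation}
which proves (ii).
\end{proof}

We now specialize to the situation of \cite[Theorem 7.3]{F1}, without \eqref{eq:smile}. The weight $\chi$ below is $\sigma_{\tilde\beta_\epsilon^\vee}$ in the notation of that paper. Condition (a) follows from $E^\vee$-regularity. Conditions (b) and (c) express that the shell is the only wall between $\theta$ and $\chi$.

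\begin{corollary}\label{C:shell}
Let $\theta(\epsilon)>0$ and $\chi=\theta+\theta(\epsilon)\sigma_E$. Suppose that
\begin{enumerate}
\item[(a)] $E$ is $\chi$-semi-stable;
\item[(b)] $R^\theta\subset R^\chi$;
\item[(c)] the dimensions of the $\chi$-stable factors of points of $R^\chi$ lie in the span of $\alpha$ and $\epsilon$.
\end{enumerate}
Then $Y=\Mod^\chi$, the set $Z=q(C^E\cap R^\chi)$ is irreducible or empty, and $\varphi_E$ is the symbolic blow-up of $Z$. If $Y$ is smooth, it is the usual blow-up.
\end{corollary}

\begin{proof}
Let $M\in C^E$, and let $I$ be the image of a non-zero map $M\to E$. Then $\Ext_Q(I,E)$ is a quotient of $\Ext_Q(E,E)=0$, so $\sigma_E(I)<0$. Also $\chi(I)\leqslant 0$ by (a). So $M$ is $(\chi+t\sigma_E)$-unstable for all $t>0$. It follows that for $s\in k[R][(c^E)^{-1}]_{n\chi}$ and every $l\geqslant 1$, some power of $s^lc^E$ is a polynomial. Hence $s$ is a polynomial. Thus $A_n=(c^E)^{-n\theta(\epsilon)}\SI^{n\chi}$ and $Y=\Mod^\chi$. By (b), $\varphi_E$ is a morphism.

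On the span of $\alpha$ and $\epsilon$, each $\sigma_i$ is a multiple of $\sigma_E$, and some $\sigma_j$ is a positive multiple. Let $M\in R^\chi\setminus B_j$. By (c), $\sigma_E\leqslant 0$ on those subrepresentations of $M$ on which $\chi$ vanishes. So $M$ is $(\chi+t\sigma_E)$-semi-stable for small $t>0$, and $M\notin C^E$. Hence $C^E\cap R^\chi=B_j\cap R^\chi$. If this set is empty, then $J_n'=\mc{O}_Y$. Otherwise $a_j=m_j\theta(\epsilon)>0$, $Z_j=Z$, and $J_n\subset I_Z^{(na_j)}\subset J_n'$. We conclude by \eqref{eq:JJ} and Theorem \ref{T:smooth}.
\end{proof}

\begin{example}
Let $Q$ have $m$ arrows $1\to 2$, $w>m$ arrows $2\to 3$, and one arrow $1\to 3$. Take $\alpha=(1,m,1)$, $\theta=(p,1,-p-m)$ with $p\gg 0$, and let $E$ be the simple representation at $2$. Then $\varphi_E$ is the blow-up of $\mb{P}^{mw}$ along the closure of the $w\times m$ matrices of rank less than $m$. So every model $(\mathrm{D}_m)$ occurs.
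\end{example}

\begin{example}\label{Ex:sharp}
We show that symbolic powers are necessary. Fix $N\geqslant 1$. By Derksen and Makam \cite[Theorem 1.10]{DM}, some generalized Kronecker quiver has a $(1,-1)$-semi-stable representation $(T_1,\dots,T_w)$ of dimension $(m,m)$ on which all semi-invariants of weight $(n,-n)$ vanish for $1\leqslant n\leqslant N$. For $N=1$, one can take a basis of the skew-symmetric $3\times 3$ matrices.

Let $Q$ have arrows $a:1\to 2$, $b_1,\dots,b_w:2\to 3$ and $z:1\to 3$. Take $\alpha=(m,m,m)$, $\theta=(p,1,-p-1)$ with $p>m$, and let $E$ be the simple representation at $2$. Then $\alpha$ is $\theta$-stable, $c^E=\det a$, $\chi=(p+1,0,-p-1)$, and Corollary \ref{C:shell} applies. Let $M$ be the representation with $a=0$, $b_i=T_i$ and $z=1$. The dimension $\beta$ of any subrepresentation satisfies $\beta_1,\beta_2\leqslant\beta_3$, so $M$ is $\theta$-semi-stable.

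On the affine chart $\det z\neq 0$ of $Y$, the elements of $I_Z^{(n)}$ are the products $(\det a)^ns$ with $s$ of weight $(-n,n,0)$. Setting $a=0$ and $z=1$ turns $s$ into a Kronecker semi-invariant of weight $(n,-n)$. So for $1\leqslant n\leqslant N$, all these $s$ vanish at $M$. They include the coprime functions $\det(z^{-1}b_1)^n$ and $\det(z^{-1}b_2)^n$. Hence the ideal they generate is not principal at $M$, and $I_Z^{(n)}\mc{O}_X$ is not invertible. Thus $\varphi_E$ is neither the blow-up of $I_Z^{(n)}$ nor its normalization.
\end{example}

\section{Divisorial Contractions}\label{S:DC}
We need three facts due to Derksen and Weyman. The semi-invariants on $R$ are spanned by the functions $c^E$, where $E$ is any representation with $\ip{\alpha,\dim E}=0$ \cite[Theorem 1]{DW1}. If $E'\subset E$ and $\ip{\alpha,\dim E'}=0$, then $c^E=c^{E'}c^{E/E'}$ up to a scalar \cite[Lemma 1]{DW1}. Finally, if $\dim\SI_\alpha^{-\ip{-,\epsilon}}(Q)=1$, then $\dim\SI_\epsilon^{n\ip{\alpha,-}}(Q)=1$ for all $n\geqslant 1$. This is the generalized Fulton conjecture, proved in \cite{DW2} following Belkale.

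\begin{proof}[Proof of Theorem \ref{T:2}]
We first realize $Y$ as a GIT quotient, following the argument of Hu and Keel \cite{HK}. Let $H$ be a very ample line bundle on $Y$. Its pull-back to the open set $R^\theta$ of the affine space $R$ is trivial, and is linearized by a weight $\chi$. Let $\pi$ be the product of the equations of the divisorial components of $R\setminus R^\theta$, and $\rho$ its weight. Then $H^0(Y,H^n)=k[R][\pi^{-1}]_{n\chi}$. Since $\psi^*H$ is big, $k[R][\pi^{-1}]$ also contains a non-zero element of weight $n_1\chi-n_2\theta$, for some $n_1,n_2>0$.

Changing the trivialization by $\pi^T$ replaces $\chi$ by $\chi+T\rho$. For $T\gg 0$, that element and the generators of the section ring of $H$ become polynomials. Then $\alpha$ is $\chi$-stable, $H^0(Y,H^n)=\SI^{n\chi}$ and $Y=\Mod^\chi$. Since $H$ is globally generated, $R^\theta\subset R^\chi$, and this inclusion induces $\psi$.

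Let $D$ be an exceptional prime divisor. Choose an invariant prime divisor $B$ dominating it, with equation $h$ of weight $\sigma$. Its image $Z=\psi(D)$ has codimension at least $2$, so $B$ is $\chi$-critical. By Corollary \ref{C:symbolic}, the valuation ideals of $v_B$ are the $I_Z^{(n)}$. In particular $v_B$ takes the value $1$, so $v_B=\ord_D$. This proves the first assertion.

Now suppose that $-D$ is $\mb{Q}$-Cartier and relatively ample. Then $X=\Proj_Y\bigoplus_n\psi_*\mc{O}_X(-nD)$ is the symbolic blow-up of $Z$. To find $E$, we may restrict to the support of $\alpha$, so we assume that $\alpha$ is sincere. For $s\in\SI^\sigma$, the function $s/h$ is regular on $Y\setminus Z$, hence constant. So $\SI^\sigma$ is spanned by $h$, and we may take $h=c^E$ for some representation $E$, of dimension $\epsilon$ say. As $c^E\neq 0$, $E$ is semi-stable for $\ip{\alpha,-}$. As $c^E$ is irreducible, $E$ is stable. By the generalized Fulton conjecture, its moduli space is a point. So $\ip{\epsilon,\epsilon}=1$, and $E$ is exceptional.

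Put $\theta'=N\chi-\sigma$ with $N\gg 0$, so that $\alpha$ is $\theta'$-stable and $N\psi^*H-D$ is ample. Multiplication by $h^n$ gives
$$\SI^{n\theta'}\cong\{s\in\SI^{nN\chi}\mid\ord_B(s)\geqslant n\}=H^0(X,n(N\psi^*H-D))$$
and $k[R][h^{-1}]_{n\theta'}\cong H^0(Y,H^{nN})$. Thus $\Mod^{\theta'}=X$, the moduli space of $Q_E$ is $Y$, and $\varphi_E=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
The proofs of Theorems \ref{T:1} and \ref{T:2} exhibit $Z$ as the centre of a critical divisor, which defines its wall. So Theorems \ref{T:types} and \ref{T:smooth} apply.
\end{proof}

\begin{example}\label{Ex:hypc}(Example \ref{Ex:wallsc} continued)
Take the hyperbolic case with $c=2$. Here $h$ is the arrow $3\to 2$, and $h=c^E$ with $\epsilon=(3,1,0,0)$. The quiver $Q_E$ is obtained by contracting this arrow, and $Y$ is a $\mb{P}^4$-bundle over $\mb{P}^2$. For $l\gg 0$, the space $X=\Mod^{l\chi-\sigma}$ is the blow-up of $Y$ along $Z\cong\mb{P}^2\times\mb{P}^2$, by Corollary \ref{C:symbolic}.

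The real roots below $\alpha=(1,1,1,1)$ are the four unit vectors and $(0,1,1,0)$. On them $\ip{\alpha,-}$ takes the values $1,-3,1,-4,-2$, and $\ip{-,\alpha}$ takes the values $-4,1,-3,1,-2$. So $\Rep_{\epsilon'\hookrightarrow\alpha}$ is empty for every real root $\epsilon'$ orthogonal to $\alpha$ on either side. In particular, $Z$ is not the image of such a set, as \cite[Problem 7.5]{F1} would require.

The same example disproves \cite[Conjecture 6.17]{F1}, that the core and the weak core of a reduced pair $(Q,\alpha)$ coincide. The core is cut out of the $G$-ample cone by all real roots orthogonal to $\alpha$, and the weak core by those below $\alpha$. Here the weak core is the whole cone, while the core omits $\sigma$ because $\sigma(\epsilon)=-1$. The pair is reduced: $X$ has Picard number $3$, whereas a moduli space for a quiver with three vertices has Picard number at most $2$.
\end{example}

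\begin{thebibliography}{FPW}

\bibitem[AL]{AL} J. Adriaenssens and L. Le Bruyn, \emph{Local quivers and stable representations}, Comm. Algebra 31 (2003), 1777--1797.

\bibitem[BM]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014), 505--590.

\bibitem[BCS]{BCS} G. Bellamy, A. Craw and T. Schedler, \emph{Birational geometry of quiver varieties and other GIT quotients}, arXiv:2212.09623.

\bibitem[BR]{BR} P. Belmans and M. Reineke, \emph{Fano 4-fold quiver moduli from subspace quivers}, arXiv:2607.12895.

\bibitem[Bo]{Bo} R. Bocklandt, \emph{Smooth quiver representation spaces}, J. Algebra 253 (2002), 296--313.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001), 257--293.

\bibitem[DM]{DM} H. Derksen and V. Makam, \emph{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63; numbering as in arXiv:1512.03393.

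\bibitem[DW1]{DW1} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

\bibitem[DW2]{DW2} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem[F1]{F1} J. Fei, \emph{Moduli of representations I. Projections from quivers}, arXiv:1011.6106.

\bibitem[F2]{F2} J. Fei, \emph{Cluster algebras and semi-invariant rings I. Triple flags}, arXiv:1411.4693.

\bibitem[FPW]{FPW} H. Franzen, G. Petrella and R. Webb, \emph{Finding the walls for quiver moduli}, arXiv:2506.20568.

\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000), 331--348.

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) 45 (1994), 515--530.

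\bibitem[LP]{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[S1]{S1} A. Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. (2) 43 (1991), 385--395.

\bibitem[S2]{S2} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. (3) 65 (1992), 46--64.

\bibitem[T]{T} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996), 691--723.

\end{thebibliography}

\end{document}
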